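\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}

\title[Counting commensurability classes by folding]{Counting commensurability classes of hyperbolic manifolds by folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gelander and Levit proved that the compact hyperbolic $n$-manifolds of volume at most $v$ fall into at least $v^{av}$ commensurability classes, and that the same holds for the non-compact ones. We give a short proof. We insert one fixed piece into $d!$ covers of a single arithmetic manifold. Galois conjugation folds the resulting manifolds along their seams, and so shortens every closed geodesic that crosses a seam. This makes the seams a commensurability invariant. The proof needs neither the classification of quadratic forms nor strong approximation.
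\end{abstract}

\maketitle

\section{Introduction}

For $n\ge4$, only finitely many complete hyperbolic $n$-manifolds have volume at most $v$, by a theorem of Wang \cite{Wang}. Burger, Gelander, Lubotzky and Mozes \cite{BGLM} showed that for large $v$ their number lies between $v^{av}$ and $v^{bv}$, where $a,b>0$ depend on $n$. The manifolds giving the lower bound all cover one manifold, so they are all \emph{commensurable}: any two have isometric finite covers.

Write $C_n^{\mathrm c}(v)$ for the number of commensurability classes that contain a compact hyperbolic $n$-manifold of volume at most $v$. Define $C_n^{\mathrm{nc}}(v)$ in the same way for complete non-compact manifolds. Raimbault \cite{Ra} proved that $C_n^{\mathrm c}$ grows at least exponentially, and Gelander and Levit \cite{GL} then found the true growth type of both functions. The purpose of this note is to give a simpler proof of their theorem.

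\begin{theorem}[Gelander--Levit]\label{thm:main}
Let $n\ge3$. There is a constant $a=a(n)>0$ such that, for all large $v$,
\[
 C_n^{\mathrm c}(v)>v^{av}\qquad\text{and}\qquad C_n^{\mathrm{nc}}(v)>v^{av}.
\]
\end{theorem}

The case of interest is $n\ge4$, where \cite{BGLM} gives a matching upper bound. In dimensions $2$ and $3$ both counts are infinite for large $v$, as is explained in \cite{GL}.

The proof in \cite{GL} glues pieces of six pairwise incommensurable arithmetic manifolds along graphs. It has three substantial parts. A piece is recognized in a finite cover by a Zariski density argument and the commensurability criterion of \cite{GPS}; this remains the usual method, see \cite[Lemma 2]{DV}. The six manifolds are told apart by Hasse--Witt invariants, at primes found through the theorems of Dirichlet and Chebotarev or through Gauss's biquadratic criterion. Pieces with enough boundary components come from strong approximation and Bass--Serre theory.

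Here the first part is replaced by the fact that a broken geodesic is not a shortest path. The second disappears: we use two arithmetic manifolds, and never need to know whether they are commensurable. The third becomes a count of the edges in a finite graph. We quote only the theorem of Borel and Harish-Chandra, Minkowski's lemma, the Borel density theorem, the completeness of gluings, and the density of axes in a limit set. Each is stated where it is used.

\medskip
\noindent\textbf{Sources and ideas.}
Our manifolds are hybrids in the sense of Gromov and Piatetski-Shapiro \cite{GPS}. Counting hybrids is Raimbault's idea, and gluing along a graph with one marked place is that of Gelander and Levit. Mila \cite{Mila} computed the trace fields of hybrids. He observed that a square root in the gluing map forces non-arithmeticity even when the pieces come from commensurable manifolds.

We use that square root to locate the gluing hypersurface. Changing its sign folds hyperbolic space along the lifts of the hypersurface (Lemma \ref{lem:fold}), which can therefore be read off from characteristic polynomials (Lemma \ref{lem:walls}). We have not found these two lemmas in the literature. There are precedents for surfaces: folding is used to shorten geodesics in \cite{GKW}, and Galois conjugates are shortened by equivariant contractions in the theory of modular embeddings \cite{SW}.

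The other saving comes from asking for less. We do not prove that our manifolds are pairwise incommensurable, but only that each class contains boundedly many of them. For this a single marked piece is enough.

\section{A prelude on permutations}

\begin{definition}
For a permutation $\sigma\in S_d$, let $\Delta_\sigma$ be the directed graph with vertices $1,\dots,d$ that has, for each $i$, an edge labeled $s$ from $i$ to $i+1 \pmod d$ and an edge labeled $t$ from $i$ to $\sigma(i)$. The $s$-edge from $d$ to $1$ is \emph{marked}.
\end{definition}

Every word in $s^{\pm1},t^{\pm1}$ spells a path in $\Delta_\sigma$ starting at the vertex $1$.

\begin{prop}\label{prop:words}
The set of words whose paths use the marked edge determines $\sigma\in S_d$.
\end{prop}

\begin{proof}
For $1\le i\le d$ the path of $s^{i-1}t$ avoids the marked edge and ends at $\sigma(i)$. Hence $\sigma(i)$ is the least $j\ge0$ for which the path of $s^{i-1}ts^{-j}$ uses the marked edge.
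\end{proof}

\section{Graphs of spaces and their walls}\label{sec:graphs}

Fix $n\ge3$. Put $k=\QQ(\sqrt2)$ and $\alpha=\sqrt2$ in the compact case, and $k=\QQ$ and $\alpha=1$ in the non-compact case. Let
\[
 q=-\alpha x_0^2+x_1^2+\dots+x_n^2,\qquad \HH^n=\{x\in\RR^{n+1}: q(x)=-1,\ x_0>0\}.
\]
The isometry group $G$ of $\HH^n$ consists of the real matrices preserving $q$ and $\HH^n$. Let $H\subset\HH^n$ be the hyperplane $x_n=0$ and let $r=\diag(1,\dots,1,-1)$ be the reflection in $H$. We call the side $x_n>0$ of $H$ \emph{upper} and the other side \emph{lower}. If a matrix $g$ has entries in $k(\sqrt3)$, then $\bar g$ denotes its image under the automorphism that fixes $k$ and sends $\sqrt3$ to $-\sqrt3$.

Suppose that a lattice in $G$ preserves a non-empty, locally finite family of disjoint hyperplanes. We call these \emph{walls}. The closures of the complementary regions are \emph{chambers}, and the walls bounding a chamber are its \emph{faces}. The limit set of a lattice is the whole sphere at infinity, so each of its orbits enters every half-space. Therefore
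\begin{equation}\label{eq:half}
 \text{every open half-space meets a wall.}
\end{equation}
In particular every chamber has at least three faces, since a chamber with fewer would contain a half-space.

\medskip
\noindent\textbf{The building blocks.}
In Section \ref{sec:blocks} we construct torsion-free lattices $\Lambda_1,\Lambda_2<G$ with entries in $k(\sqrt3)$ and with the properties below. We write $p_i\colon\HH^n\to V_i=\Lambda_i\backslash\HH^n$ for the quotient maps.
\begin{enumerate}
\item[(B1)] $\bar\lambda=\lambda$ for $\lambda\in\Lambda_1$, and $\bar\lambda=r\lambda r$ for $\lambda\in\Lambda_2$.
\item[(B2)] $H$ has the same stabilizer $\Lambda_0$ in $\Lambda_1$ and in $\Lambda_2$. This group preserves both sides of $H$, and $N=\Lambda_0\backslash H$ has finite volume and is properly embedded in $V_1$ and in $V_2$.
\item[(B3)] $V_1$ contains a second properly embedded, two-sided, totally geodesic copy $N'$ of $N$, disjoint from the first, such that $V_1\setminus(N\cup N')$ is connected.
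\end{enumerate}
Cut $V_1$ along $N\cup N'$ to get a connected manifold $X$ with boundary components $N_\pm$ and $N'_\pm$. Cut $V_2$ along $N$ to get a manifold $Y$, with one or two components, whose boundary components are $N_\pm$. In both cases $N_+$ comes from the upper side of $H$.

\begin{definition}
For $\sigma\in S_d$, the manifold $M_\sigma$ is glued from $Y$ and copies $X_1,\dots,X_d$ of $X$, using the identity maps of $N$ and $N'$, as follows.
\begin{itemize}
\item For a $t$-edge of $\Delta_\sigma$ from $i$ to $j$, glue $N'_-\subset X_i$ to $N'_+\subset X_j$.
\item For an unmarked $s$-edge from $i$ to $j$, glue $N_-\subset X_i$ to $N_+\subset X_j$.
\item For the marked edge, glue $N_-\subset X_d$ to $N_+\subset Y$, and $N_-\subset Y$ to $N_+\subset X_1$.
\end{itemize}
The two components of $\partial Y$ are the \emph{seams} of $M_\sigma$.
\end{definition}

Thus $M_\sigma$ is a $d$-sheeted cover of $V_1$ with $Y$ inserted along one lift of $N$. In dimension $n\ge3$, isometrically gluing finitely many complete finite-volume hyperbolic manifolds along totally geodesic boundary components of finite volume gives a complete manifold \cite[2.10.B]{GPS}. So $M_\sigma$ is a connected complete hyperbolic manifold without boundary, and
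\begin{equation}\label{eq:vol}
 \vol(M_\sigma)=d\vol(V_1)+\vol(V_2).
\end{equation}

\begin{prop}\label{prop:main}
There is a constant $c$, independent of $d$, such that each commensurability class contains $M_\sigma$ for at most $c$ permutations $\sigma\in S_d$.
\end{prop}

\noindent\textbf{Walls and charts.}
Let $p\colon\HH^n\to M_\sigma$ be the universal covering and $\Gamma_\sigma<G$ its deck group. The lifts of the two seams form a family $\W_\sigma$ of walls. A chamber has \emph{type $2$} if it lies over $Y$, and \emph{type $1$} otherwise. Adjacent chambers have different types, so the stabilizer in $\Gamma_\sigma$ of a wall preserves both chambers next to it. This stabilizer acts on the wall as a lattice, with quotient $N$.

Off the seams there is a natural local isometry $\phi$ from $M_\sigma$ to $V_1\sqcup V_2$, which sends each $X_j$ to $V_1$ and $Y$ to $V_2$. A \emph{chart} of a chamber $R$ of type $i$ is an element $g\in G$ such that $p_i\circ g=\phi\circ p$ on the interior of $R$. Charts have the following properties.
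\begin{enumerate}
\item[(C1)] The charts of $R$ form one coset $\Lambda_i g$.
\item[(C2)] If $g$ is a chart of $R$ and $\gamma\in\Gamma_\sigma$, then $g\gamma^{-1}$ is a chart of $\gamma R$.
\item[(C3)] Two adjacent chambers have a common chart, which takes their common face to $H$.
\end{enumerate}
Indeed, the interior of $R$ is simply connected, so $\phi\circ p$ lifts through $p_i$, uniquely up to $\Lambda_i$. Each lift is a local isometry, hence the restriction of an element of $G$. This gives (C1), and (C2) is clear. Finally, near a point of a seam, $M_\sigma$ is by construction a small ball centered on $H$, with one half mapped in by $p_1$ and the other by $p_2$. This gives (C3).

Fix such a ball for the seam between $Y$ and $X_1$, the same one for all $\sigma$. We choose $p$ so that it is given by $p_1$, into $X_1$, on the upper half of this ball, and by $p_2$, into $Y$, on the lower half. Then $H$ is a wall, and the identity is a chart of both chambers next to it. The lower one, $Q$, is a chamber for the family $\Lambda_2H$, and its stabilizer $\Theta$ in $\Gamma_\sigma$ equals its stabilizer in $\Lambda_2$. In particular, \emph{$Q$ and $\Theta$ do not depend on $\sigma$}.

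Passing from chamber to chamber with (C1) and (C3), we see that all charts lie in $\Pi=\langle\Lambda_1,\Lambda_2\rangle$. By (C2), $\Gamma_\sigma<\Pi$. By (B1), $g\mapsto\bar g$ is a homomorphism from $\Pi$ to $G$.

\medskip
The proof of Proposition \ref{prop:main} takes four lemmas. Call an element of $G$ \emph{rational} if its characteristic polynomial has coefficients in $k$. Conjugates and powers of rational elements are rational. A geodesic \emph{crosses} a hyperplane if it meets it transversally.

\begin{lemma}[Folding]\label{lem:fold}
Let $\gamma\in\Gamma_\sigma$. If $\gamma$ preserves a chamber, then it is rational. If $\gamma$ is hyperbolic and its axis crosses a wall, then it is not rational.
\end{lemma}

\begin{proof}
If $\gamma$ preserves a chamber, then by (C1) and (C2) it is conjugate to an element $\lambda$ of $\Lambda_1$ or $\Lambda_2$. By (B1), $\lambda$ and $\bar\lambda$ have the same characteristic polynomial, so $\gamma$ is rational.

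For the second claim, define $f\colon\HH^n\to\HH^n$ on a chamber $R$ with chart $g$ by
\[
 f|_R=\begin{cases}\bar g^{-1}g&\text{if $R$ has type $1$,}\\ \bar g^{-1}rg&\text{if $R$ has type $2$.}\end{cases}
\]
By (B1), replacing $g$ with another chart $\lambda g$ does not change this isometry. By (C3), the isometries of two adjacent chambers differ by the reflection in their common face. Hence $f$ is well defined and continuous, preserves the lengths of paths, and turns a geodesic crossing a wall into a path with a corner. By (C2), $f\circ\gamma=\bar\gamma\circ f$.

Write $\ell(h)=\inf_x\dist(x,hx)$ for $h\in G$, and recall that the spectral radius of $h$ is $e^{\ell(h)}$. Suppose that the axis of $\gamma$ crosses a wall, and take a point $x$ of the axis that lies on no wall. The segment $[x,\gamma x]$ then crosses a wall. Its image under $f$ is a path of length $\ell(\gamma)$ from $f(x)$ to $\bar\gamma f(x)$, and this path has a corner. Therefore
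\[
 \ell(\bar\gamma)\le\dist\bigl(f(x),\bar\gamma f(x)\bigr)<\ell(\gamma).
\]
So $\gamma$ and $\bar\gamma$ have different characteristic polynomials, and $\gamma$ is not rational.
\end{proof}

\begin{lemma}\label{lem:walls}
A hyperplane belongs to $\W_\sigma$ if and only if it is not crossed by the axis of any rational hyperbolic element of $\Gamma_\sigma$. Consequently, if $h\in G$ and the groups $h\Gamma_\tau h^{-1}$ and $\Gamma_\sigma$ share a subgroup of finite index, then $h\W_\tau=\W_\sigma$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:fold}, no such axis crosses a wall. Conversely, let $L$ be a hyperplane that is not a wall. It meets the interior of some chamber $R$. Let $U$ be either of the open half-spaces bounded by $L$. By \eqref{eq:half}, $U$ is not contained in the interior of $R$, so it meets a face of $R$. That face is the convex hull of its sphere at infinity, so this sphere meets the open disc at infinity of $U$. The stabilizer of the face acts on it as a lattice and preserves $R$. Hence the stabilizer of $R$ in $\Gamma_\sigma$ is non-elementary and has limit points on both sides of $L$.

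Given two disjoint open sets that meet the limit set of a non-elementary discrete group, the group has a hyperbolic element with one fixed point in each (see, for example, \cite{Tu}). So some hyperbolic element of $\Gamma_\sigma$ preserving $R$ has an axis that crosses $L$. It is rational by Lemma \ref{lem:fold}.

The last claim follows because the set of axes of rational hyperbolic elements is unchanged on passing to a subgroup of finite index, and is moved by $h$ when the group is conjugated by $h$.
\end{proof}

\begin{lemma}\label{lem:distinct}
If $\sigma,\tau\in S_d$ and $\W_\sigma=\W_\tau$, then $\sigma=\tau$.
\end{lemma}

\begin{proof}
Take a point $o$ in the upper half of the ball fixed above. By (B3) there are loops $s,t$ in $V_1$, based at $p_1(o)$, such that $s$ misses $N'$ and crosses $N$ once, from $N_-$ to $N_+$, while $t$ misses $N$ and crosses $N'$ once, from $N'_-$ to $N'_+$. A word $w$ in $s^{\pm1},t^{\pm1}$ is then a loop in $V_1$. Let $\tilde w$ be its lift through $p_1$ starting at $o$. This path does not depend on $\sigma$.

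The identity is a chart of the chamber containing $o$. So, until $\tilde w$ first meets a wall, its image in $M_\sigma$ passes through the blocks $X_j$ along the path that $w$ spells in $\Delta_\sigma$. Hence $\tilde w$ meets a wall of $\W_\sigma$ exactly when that path uses the marked edge. Now apply Proposition \ref{prop:words}.
\end{proof}

The last lemma is a standard fact about manifolds with geodesic boundary; compare \cite[Section 2]{Fr}.

\begin{lemma}\label{lem:finite}
The group $\Theta$ has finite index in $E=\{g\in G: gQ=Q\}$.
\end{lemma}

\begin{proof}
Since $\Theta\backslash Q$ has finite volume, it suffices to show that $E$ is discrete. The span of the normal vectors to the faces of $Q$ is invariant under $\Lambda_0$. It contains the normal to $H$ and at least one other, so it meets the subspace $\{x_n=0\}$ non-trivially. By the Borel density theorem \cite{Bo}, a lattice in $\mathrm O(n-1,1)$ acts irreducibly on $\RR^n$ when $n\ge3$. Hence the normals span $\RR^{n+1}$.

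Choose $n+1$ faces with independent normals. By local finiteness, an element of $E$ close enough to the identity preserves each of these faces. It then fixes their outward unit normals, so it is the identity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Fix $\sigma\in S_d$. The complement of the seams in $M_\sigma$ has at most three components. So there are chambers $R_1,R_2,R_3$ of $\W_\sigma$ that represent all the $\Gamma_\sigma$-orbits of chambers.

For each $\tau\in S_d$ with $M_\tau$ commensurable to $M_\sigma$, Lemma \ref{lem:walls} gives $h_\tau\in G$ with $h_\tau\W_\tau=\W_\sigma$. After multiplying $h_\tau$ on the left by an element of $\Gamma_\sigma$, we may assume that $h_\tau Q\in\{R_1,R_2,R_3\}$. The elements $h_\tau$ then lie in at most three left cosets of $E$, hence in at most $c=3[E:\Theta]$ left cosets of $\Theta$. This number is finite by Lemma \ref{lem:finite}, and it depends on neither $\sigma$ nor $d$.

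Suppose that $h_{\tau'}=h_\tau\theta$ with $\theta\in\Theta$. Since $\Theta<\Gamma_\tau$,
\[
 \W_{\tau'}=\theta^{-1}h_\tau^{-1}\W_\sigma=\theta^{-1}\W_\tau=\W_\tau ,
\]
and so $\tau'=\tau$ by Lemma \ref{lem:distinct}. Thus there are at most $c$ permutations $\tau$.
\end{proof}

\section{Constructing the two building blocks}\label{sec:blocks}

We first obtain (B1) and (B2) for congruence subgroups of any level $m\ge3$, and then choose $m$ so that (B3) holds.

\subsection{Two lattices with a common hypersurface}
Let $\OO$ be the ring of integers of $k$. We use the following case of the theorem of Borel and Harish-Chandra \cite{BHC}. Let $F$ be a quadratic form over $k$ of signature $(l,1)$ with $l\ge2$, whose non-trivial Galois conjugate is definite if $k\ne\QQ$. Then $\mathrm O(F,\OO)$ is a lattice in $\mathrm O(F,\RR)$, and it is cocompact exactly when $F$ has no non-trivial zero over $k$.

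Let $D_1$ be the identity matrix and $D_2=\diag(1,\dots,1,\sqrt3)$. For an integer $m\ge3$ put
\[
 \Lambda_i(m)=\{g\in G:\ D_i^{-1}gD_i\in\GL_{n+1}(\OO),\ \ D_i^{-1}gD_i\equiv1 \bmod m\}.
\]
Up to conjugation by $D_i$, this is a subgroup of finite index in $\mathrm O(q\circ D_i,\OO)$, where $q\circ D_1=q$ and $q\circ D_2=q+2x_n^2$. So it is a lattice in $G$. It is torsion-free by Minkowski's lemma, which says that an automorphism of finite order of $\ZZ^l$ that is trivial modulo some $m\ge3$ is the identity. Property (B1) holds because $\bar D_2=rD_2$.

An element of $G$ that preserves $H$ is block diagonal with last entry $\pm1$, and so commutes with $D_i$. If it lies in $\Lambda_i(m)$, the congruence forces that entry to be $+1$. Hence the stabilizer $\Lambda_0$ of $H$ is the same for $i=1,2$, and it preserves both sides of $H$. It is the congruence subgroup of level $m$ for the form $q|_{\{x_n=0\}}$, so $N$ has finite volume.

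To see that $N$ embeds we use the reflection argument of Millson \cite{Mi}. The reflection $r$ normalizes $\Lambda_i(m)$. So for $\lambda\in\Lambda_i(m)$, the product $r\cdot\lambda r\lambda^{-1}$ of the reflections in $H$ and $\lambda H$ lies in $\Lambda_i(m)$. It fixes $H\cap\lambda H$ pointwise. As $\Lambda_i(m)$ acts freely, $\lambda H$ is either disjoint from $H$ or equal to it. The translates of $H$ are locally finite, because the reflections in them lie in the discrete group $\langle\Lambda_i(m),r\rangle$. This proves (B2).

\subsection{A second hypersurface}
Statements of the following kind go back to Millson \cite{Mi} and Lubotzky \cite{Lu}. We give a direct proof.

\begin{lemma}\label{lem:second}
For some $m\ge3$, the lattice $\Lambda_1=\Lambda_1(m)$ satisfies \textup{(B3)}.
\end{lemma}

\begin{proof}
Take as walls the translates of $H$ under $\Lambda_1(3)$. The group $\Lambda=\langle\Lambda_1(3),r\rangle<\GL_{n+1}(\OO)$ permutes the walls transitively. It is also transitive on chambers, since $r$ exchanges the two chambers next to $H$.

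Pick three faces of one chamber. Their unit normals $u_1,u_2,u_3$ are $\Lambda$-translates of $(0,\dots,0,1)$, so they lie in $\OO^{n+1}$. Choose a multiple $m\ge 3$ of $3$ such that $u_i\not\equiv\pm u_j \pmod m$ for $i\ne j$. Then no element of $\Lambda_1=\Lambda_1(m)$ takes one of the three faces to another.

The group $\Lambda_1$ is normal and of finite index in $\Lambda$. So the walls project to finitely many disjoint, properly embedded, two-sided copies of $N$ in $V_1$. Form the connected graph with an edge for each copy and a vertex for each complementary component. The group $\Lambda$ acts transitively on its vertices and on its edges. By the choice of $m$, one vertex has degree at least $3$, and hence all do. So the graph has more edges than vertices, and at least two edges lie outside a spanning tree. Removing the two corresponding hypersurfaces does not disconnect $V_1$. By transitivity on edges, we may take one of them to be $N$.
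\end{proof}

With this $m$, the lattices $\Lambda_1=\Lambda_1(m)$ and $\Lambda_2=\Lambda_2(m)$ satisfy (B1)--(B3).

\section{Concluding the proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $k=\QQ(\sqrt2)$, the forms $q\circ D_i$ have definite conjugates and therefore no non-trivial zeros over $k$. So $V_1$ and $V_2$ are compact, and so is every $M_\sigma$. If $k=\QQ$, the form $q|_{\{x_n=0\}}$ vanishes at $(1,1,0,\dots,0)$. So $N$ is not compact, and neither is $M_\sigma$, which contains it as a closed subset.

In either case, given a large $v$, put $d=\lfloor(v-\vol(V_2))/\vol(V_1)\rfloor$. By \eqref{eq:vol}, the manifolds $M_\sigma$ with $\sigma\in S_d$ have volume at most $v$. By Proposition \ref{prop:main}, they represent at least $d!/c$ commensurability classes. Since
\[
 \log\frac{d!}{c}\sim\frac{v\log v}{\vol(V_1)}\qquad(v\to\infty),
\]
this number exceeds $v^{av}$ for large $v$ whenever $0<a<1/\vol(V_1)$. Choose an $a$ that satisfies this inequality in both cases.
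\end{proof}

\begin{remark}
By Lemma \ref{lem:walls}, the commensurator of $\Gamma_\sigma$ preserves the locally finite family $\W_\sigma$. The closure of the commensurator of an arithmetic lattice contains the identity component of $G$. So the manifolds $M_\sigma$, like those of \cite{GL}, are non-arithmetic.
\end{remark}

\end{document}
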